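\documentclass{svmult}
\usepackage{amsmath,amssymb}

\begin{document}

\title*{Exact Dimension and Jumps of the Stationary Density in Coupled Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the dimension of the graph of the stationary density of two coupled tent maps along the synchronization manifold. For every coupling $0<\epsilon<1/4$ this section has bounded variation, so its graph has dimension exactly one. This disproves the lower bound $d=2+\ln(1-2\epsilon)/\ln 2$ stated by Jost and Kolwankar. The number $d$ is instead a lower bound for the H\"older exponent at almost every point. For all but countably many $\epsilon$ the section has dense jumps, and we bound from both sides the dimension of the set where the exponent is at most $\alpha$. We obtain the exact graph dimension also for every affine section of every stationary density of every piecewise affine expanding map, in any number of variables.
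\end{abstract}

\section{Introduction}

Chaotic units synchronize when they are coupled strongly enough~\cite{PRK}. Below the threshold their long time behaviour is described by a stationary density. Its values on the synchronization manifold govern how often the units come close to each other, and its regularity there is the subject of this paper.

\paragraph{The model}
Let $f_t(x)=1-|2x-1|$ be the tent map. On the unit square we consider
\begin{equation}\label{eq:S}
S(x,y)=\big((1-\epsilon)f_t(x)+\epsilon f_t(y),\ \epsilon f_t(x)+(1-\epsilon)f_t(y)\big).
\end{equation}
Synchronization sets in at $\epsilon=1/4$~\cite{JK2}, and we assume $0<\epsilon<1/4$. We put
\[
\kappa=2(1-2\epsilon),\qquad J=2\kappa,\qquad
d=\frac{\ln J}{\ln 2}=2+\frac{\ln(1-2\epsilon)}{\ln 2}.
\]
Each branch of $S$ has singular values $2$ and $\kappa$ and Jacobian $J$. Both $\kappa$ and $d$ lie in $(1,2)$.

Let $\rho^D$ be the section of the stationary density along $x=y$. The main theorem of Jost and Kolwankar~\cite{JK} states that, if the density is bounded, the graph of $\rho^D$ has box dimension at least $d$. Jalla and Kolwankar~\cite{Jalla} later studied this and other piecewise linear examples numerically. For~(\ref{eq:S}) they observed discontinuities and a multifractal spectrum with no H\"older exponent above $0.5$, and they asked for a theory covering such densities.

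On the rigorous side, piecewise affine expanding maps have stationary densities by the work of Buzzi~\cite{Buzzi} and Tsujii~\cite{Tsujii}. Saussol~\cite{Saussol} obtains bounded densities when the expansion dominates the cutting by the singularities. In the plane, Buzzi and Keller~\cite{BK} prove quasi-compactness on the functions of bounded variation in two variables. Such functions are regular on almost every line, but their trace on a prescribed line can be any integrable function. These results therefore leave the dimension of the graph of $\rho^D$ undecided.

We show that the density is always bounded and that this dimension is always one, so the bound of~\cite{JK} fails throughout $0<\epsilon<1/4$. The reason is general. Every stationary density of a piecewise affine expanding map is a rapidly convergent sum of indicator functions of convex polytopes, and its graph over any $k$-dimensional plane has dimension $k$. The section $\rho^D$ is nevertheless irregular. For transcendental $\epsilon$ it jumps on a dense set, and for $0<\alpha\le d$ the points with H\"older exponent at most $\alpha$ form a set of Hausdorff dimension between $(2-d)\alpha/d$ and $\alpha/d$.

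Section~\ref{sec:2} treats general piecewise affine maps (Theorems~\ref{thm:series} and~\ref{thm:sections}). Section~\ref{sec:3} contains the main result on coupled tent maps (Theorem~\ref{thm:main}). In Section~\ref{sec:4} we locate the gap in the earlier argument and say what remains open.

\section{Invariant measures of piecewise affine maps}\label{sec:2}

\begin{definition}
Let $N\ge2$, let $\Omega_i$, $i\in I$, be finitely many disjoint bounded open convex polytopes in $\mathbb R^N$, and let $\Omega=\bigcup\overline{\Omega_i}$. A piecewise affine expanding map $T$ is given on each $\Omega_i$ by an affine map $T_i$ with $T_i\Omega_i\subset\Omega$, whose linear part $M_i$ satisfies $|M_iv|\ge\sigma|v|$ for all $v$, with a constant $\sigma>1$.
\end{definition}

No continuity, Markov property or genericity is assumed. One example is a network of $N$ tent maps coupled by a stochastic matrix $A$ with $\|A^{-1}\|<2$. The letters $C$ and $c$ denote positive constants that may change from line to line.

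\subsection{The Frobenius-Perron operator}

For a word $w=w_1\dots w_n$ put $T_w=T_{w_n}\circ\dots\circ T_{w_1}$. Let $M_w$ be its linear part and $J_w=|\det M_w|$. The cylinder $[w]$ is the set of points whose orbit visits $\Omega_{w_1},\dots,\Omega_{w_n}$ at times $0,\dots,n-1$. In this section only words with $[w]\neq\emptyset$ are considered. Both $[w]$ and $D_w=T_w[w]$ are open convex polytopes defined by at most $Cn$ inequalities. The Frobenius-Perron operator $P$ is an $L^1$ contraction, with iterates
\begin{equation}\label{eq:FP}
P^nf=\sum_{|w|=n}J_w^{-1}\,(f\circ T_w^{-1})\,1_{D_w}.
\end{equation}
A density is a nonnegative function on $\Omega$ of integral one, extended by zero to $\mathbb R^N$. It is stationary if it is fixed by $P$~\cite{LM}.

\subsection{Cylinders along a hyperplane}

The next estimate is related to the multiplicity estimates of~\cite{Buzzi,Tsujii} and to the boundary pressure condition assumed in~\cite{BC}. We need the precise rate, and we give an independent proof. It adapts Ruelle's entropy inequality~\cite{Ruelle} and Misiurewicz's proof of the variational principle~\cite{Walters}. The action on directions was used to bound multiplicities by Kruglikov and Rypdal~\cite{KR}.

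\begin{proposition}\label{prop:count}
For a hyperplane $L_0$, let $Z_n$ be the sum of $J_w^{-1}$ over the words of length $n$ with $\overline{[w]}\cap L_0\ne\emptyset$. Then $\limsup_n\frac1n\ln Z_n\le-\ln\sigma$.
\end{proposition}

\noindent{\em Proof: Step 1. Generalized points.}
Let $\mathbb F\subset\mathbb R$ be a countable field containing the coefficients of the $T_i$ and of fixed strict inequalities defining the $\Omega_i$. Let $W$ be the $\mathbb F$-vector space of affine functions on $\mathbb R^N$ with coefficients in $\mathbb F$. A generalized point $\omega$ is a choice of sign for every nonzero $f\in W$, such that any finitely many of the resulting strict inequalities have a common solution in $\mathbb R^N$. The generalized points form a compact metrizable subset of $\{+,-\}^{W\setminus\{0\}}$. Each of them makes $W$ a totally ordered vector space.

Let $Y_i$ consist of those $\omega$ that satisfy the inequalities of $\Omega_i$. These sets are disjoint, open and closed. Put $Y=\bigcup Y_i$. For $\omega\in Y_i$, define $\hat T\omega$ by giving $f$ the sign that $\omega$ gives to $f\circ T_i$. Then $\hat T\omega\in Y$, since otherwise finitely many inequalities would produce a point of $T_i\Omega_i$ outside every $\overline{\Omega_j}$. Thus $\hat T$ is a continuous map of $Y$.

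The position $X(\omega)$ is the point whose $k$th coordinate is the supremum of the rationals $s$ for which $x_k-s$ is positive. It depends continuously on $\omega$, and $f(X(\omega))\ge0$ for every positive $f$. For $\omega\in Y_i$ we have $X(\omega)\in\overline{\Omega_i}$ and $X(\hat T\omega)=T_iX(\omega)$. Every point of $\overline{[w]}$ is the position of some $\omega$ whose itinerary begins with $w$. To see this, approximate it by points of $[w]$ where no nonzero $f\in W$ vanishes, and take a limit of their signs.

\smallskip\noindent{\em Step 2. Coordinates.}
A nonzero finite-dimensional ordered $\mathbb F$-space has a nonzero $\mathbb F$-linear map $\ell$ to $\mathbb R$ that is nonnegative on positive elements, and $\ell$ is unique up to a positive factor. Indeed, let $e$ be the largest member of a basis of positive elements. Every element lies between two integer multiples of $e$, and $\ell(f)=\sup\{s\in\mathbb Q:se<f\}$ is the only such map with $\ell(e)=1$.

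Given $\omega\in Y$, put $W_0=W$, let $\ell_j$ be this map on $W_j$, and put $W_{j+1}=\ker\ell_j$. Here $\ell_0(f)=f(X(\omega))$. We obtain a chain
\[
\zeta(\omega)=(W_0\supsetneq W_1\supsetneq\dots\supsetneq W_{r+1}=0),\qquad r\le N,
\]
and there are only countably many possible chains. Let $E_j\subset\mathbb R^N$ be the common kernel of the linear parts $Df$, $f\in W_{j+1}$. Then $E_0\subset\dots\subset E_r=\mathbb R^N$.

For $j\ge1$ the functions in $W_j$ vanish at $X$, so $f\mapsto Df$ is injective on $W_j$. Vectors of $\mathbb F^N$ that are independent over $\mathbb F$ are independent over $\mathbb R$. Hence, after rescaling, $\ell_j(f)=Df\cdot v_j$ for a unique unit vector $v_j\in E_j\cap E_{j-1}^\perp$. We identify this last space with $E_j/E_{j-1}$ and put $v_j=0$ for $j>r$.

The sign of $f\in W_j\setminus W_{j+1}$ is that of $\ell_j(f)$. So $\zeta,X,v_1,\dots,v_N$ determine $\omega$, and the correspondence is Borel in both directions because $W$ is countable. Along an itinerary $w$, the chain is transported by $T_w$ and $E_j$ becomes $M_wE_j$. The vector $v_j$ becomes $\bar M_jv_j/|\bar M_jv_j|$, where $\bar M_j:E_j/E_{j-1}\to M_wE_j/M_wE_{j-1}$ is induced by $M_w$.

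\smallskip\noindent{\em Step 3. An entropy inequality.}
Let $\tilde Y$ be the compact space of pairs $(\omega,L)$, where $\omega\in Y$ and $L$ is a hyperplane through $X(\omega)$. The map $\tilde T(\omega,L)=(\hat T\omega,T_iL)$, $\omega\in Y_i$, is continuous. Let $\mathcal Q^n$ be the partition by the first $n$ symbols, and let $\varphi=\ln J_i$ on $Y_i$. We claim that every $\tilde T$-invariant probability $\mu$ satisfies
\begin{equation}\label{eq:ruelle}
\limsup_n\frac1nH_\mu(\mathcal Q^n\mid L)\le\int\varphi\,d\mu-\ln\sigma .
\end{equation}

Let $\mathcal G$ be the $\sigma$-algebra generated by $L$ and $\zeta$, and fix $m$. Let $\xi$ be the finite partition according to the dyadic cubes of side $\eta$ that contain $X,v_1,\dots,v_N$. By Step~2 and martingale convergence, we can fix $\eta$ so small that $H_\mu(\mathcal Q^m\mid\xi\vee\mathcal G)\le1$.

Suppose that $L$, $\zeta$, the atom of $\xi$ and the word $w$ of length $m$ are given. We count the atoms of $\xi$ that can contain the image under $\tilde T^m$, with constants depending only on $N$. We use the following fact. If a linear map $M$ between Euclidean spaces of dimension at most $N$ has all singular values at least one, and $\det M$ is their product, then the image of a set of diameter $\sqrt N\eta$ is covered by $C\det M$ sets of diameter $\eta$. All maps induced by $M_w$ on subspaces and their quotients have singular values at least $\sigma^m$.

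The point $X$ lies in the intersection of $L$ with the common zero set of $W_1$. This is a known affine subspace, with direction $E'\subset E_0$ and $\dim E'\le N-1$. So the number of cubes available to $T_wX$ is at most
\[
C\det(M_w|E')\le C\sigma^{-m(\dim E_0-\dim E')}\det(M_w|E_0).
\]
The map $\sigma^{-m}\bar M_j$ has singular values at least one. It sends unit vectors outside the open unit ball, where radial projection to the sphere is $1$-Lipschitz. So the number of cubes available to the new $v_j$ is at most
\[
C\sigma^{-m\dim(E_j/E_{j-1})}\det\bar M_j .
\]
Since $J_w=\det(M_w|E_0)\prod_j\det\bar M_j$, the product of these bounds is at most $CJ_w\sigma^{-m}$. Consequently
\[
H_\mu(\mathcal Q^m\vee\tilde T^{-m}\xi\mid\xi\vee\mathcal G)\le 1+\ln C+m\Big(\int\varphi\,d\mu-\ln\sigma\Big)=:B_m .
\]
Now $\tilde T^{-jm}\mathcal G\subset\mathcal G\vee\mathcal Q^{jm}$ for all $j$. The chain rule and invariance therefore give $H_\mu(\mathcal Q^{km}\mid\mathcal G)\le H_\mu(\xi)+kB_m$. Letting $k\to\infty$ and then $m\to\infty$ proves~(\ref{eq:ruelle}) with $\mathcal G$ in place of $L$.

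To remove $\zeta$, let $\delta>0$. Keep finitely many values of $\zeta$, of total probability at least $1-\delta$, and merge the others into one. For the resulting finite partition $\zeta'$,
\[
H_\mu(\mathcal Q^n\mid L)\le H_\mu(\zeta')+H_\mu(\mathcal Q^n\mid\mathcal G)+\delta n\ln|I| .
\]
As $\delta$ is arbitrary, (\ref{eq:ruelle}) follows.

\smallskip\noindent{\em Step 4. Conclusion.}
We may restrict attention to $n$ with $Z_n>0$. For each $w$ counted in $Z_n$, choose $\omega_w$ with itinerary beginning with $w$ and position in $L_0$. Put
\[
\nu_n=Z_n^{-1}\sum_wJ_w^{-1}\delta_{(\omega_w,L_0)},\qquad
\mu_n=\frac1n\sum_{j<n}\tilde T^j_*\nu_n .
\]
Then $\ln Z_n=H_{\nu_n}(\mathcal Q^n)-n\int\varphi\,d\mu_n$. Under $\nu_n$, the hyperplane at time $j$ is a function of the first $j$ symbols. For each $0\le a<m$, the chain rule thus gives
\[
H_{\nu_n}(\mathcal Q^n)\le m\ln|I|+\sum_{j<n,\ j\equiv a\ ({\rm mod}\ m)}H_{\tilde T^j_*\nu_n}(\mathcal Q^m\mid L).
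\]
We average over $a$ and use the concavity of conditional entropy in the measure:
\[
\frac1n\ln Z_n\le\frac mn\ln|I|+\frac1mH_{\mu_n}(\mathcal Q^m\mid L)-\int\varphi\,d\mu_n .
\]
Take a subsequence that realizes the upper limit of the left side and along which $\mu_n$ converges to some $\mu$, necessarily invariant. The atoms of $\mathcal Q^m$ are open and closed, and $H_\mu(\mathcal Q^m\mid L)$ is the infimum of $H_\mu(\mathcal Q^m\mid\pi)$ over finite partitions $\pi$ of the space of hyperplanes with null boundaries. Hence $\limsup H_{\mu_n}(\mathcal Q^m\mid L)\le H_\mu(\mathcal Q^m\mid L)$. Now let $m\to\infty$ and apply~(\ref{eq:ruelle}). \qed

\subsection{A series for the stationary density}

We group the terms of~(\ref{eq:FP}) by their domains, as in Hofbauer's Markov diagram~\cite{Hofbauer}. The result is a counterpart of Parry's series for the $\beta$-transformation~\cite{Parry}. Let ${\rm red}(w)$ be the shortest nonempty suffix $u$ of $w$ with $D_u=D_w$, and let $\mathcal R$ be the set of words with ${\rm red}(u)=u$. Put
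\[
J_+=\max_iJ_i,\qquad \gamma=\frac{\ln J_+}{\ln J_+-\ln\sigma}>1 .
\]

\begin{theorem}\label{thm:series}
Stationary densities of $T$ exist, and each of them has the form
\begin{equation}\label{eq:series}
\rho=\sum_{u\in\mathcal R}c_u1_{D_u},\qquad 0\le c_u\le CJ_u^{-1}.
\end{equation}
Moreover $\sum_{u\in\mathcal R}|u|J_u^{-p}<\infty$ for $1/\gamma<p\le1$. In particular $\rho$ is bounded. Finally,
\begin{equation}\label{eq:total}
\sup_n\sum_{|w|=n}J_w^{-1}<\infty .
\end{equation}
\end{theorem}

\noindent{\em Proof:}
Let $u=iu'\in\mathcal R$ with $|u|\ge2$. Then $D_u=T_{u'}(T_i\Omega_i\cap[u'])$ is nonempty and differs from $D_{u'}$. So the convex set $[u']$ meets the boundary of $T_i\Omega_i$, which lies in finitely many hyperplanes. By Proposition~\ref{prop:count}, for each $\theta>1/\sigma$,
\[
b_l:=\sum_{u\in\mathcal R,\ |u|=l}J_u^{-1}\le C_\theta\theta^l .
\]
The summability follows, because $J_u^{-p}\le J_u^{-1}J_+^{(1-p)|u|}$ and $J_+^{1-p}<\sigma$.

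Choose $l_0$ with $\sum_{l>l_0}b_l\le1/2$. Let $C_0$ be the sum of $1/{\rm vol}(D_u)$ over $u\in\mathcal R$ with $|u|\le l_0$. Let $f$ be a density that is constant on the cylinders of some length $m$. Write $f_w$ for its essential supremum on $[w]$, and put $z_n=\sum_{|w|=n}f_wJ_w^{-1}$ and $z_0=\|f\|_\infty$. For $n\ge m$,
\[
P^nf=\sum_{u\in\mathcal R,\ |u|\le n}c_{n,u}1_{D_u},\qquad
c_{n,u}=\sum_{|w|=n,\ {\rm red}(w)=u}f_wJ_w^{-1}\le J_u^{-1}z_{n-|u|}.
\]
Also $c_{n,u}\le1/{\rm vol}(D_u)$, since $P^nf$ is a density. Therefore
\[
z_n\le C_0+\sum_{l_0<l\le n}b_lz_{n-l}\qquad(n\ge m).
\]
It follows that $z_n$ is bounded, and then that $\limsup z_n\le2C_0$. For constant $f$ this gives~(\ref{eq:total}).

The sums $\sum c_u1_{D_u}$ with $0\le c_u\le2C_0J_u^{-1}$ form a compact convex set $\mathcal K\subset L^1$. By dominated convergence, the distance from $P^nf$ to $\mathcal K$ tends to zero. Cylinder diameters tend to zero, so the densities $f$ just considered are dense among all densities. Since $P$ is a contraction, the same convergence holds for every density. Hence every stationary density lies in $\mathcal K$. The averages $\frac1n\sum_{j<n}P^jf$ have a limit point, which is stationary. \qed

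\subsection{Sections of the stationary density}

A density is defined only almost everywhere, so we have to say what its sections are. We use the standard precise representative.

\begin{definition}
The value $\rho^*(X)$ is the limit, as $r\to0$, of the mean of $\rho$ over the ball $B(X,r)$. The pointwise H\"older exponent $h(X)$ of a bounded function $\psi$ is the supremum of the $\alpha\ge0$ with $|\psi(X')-\psi(X)|=O(|X'-X|^\alpha)$ as $X'\to X$.
\end{definition}

We allow $h>1$, in which case $\psi$ has derivative zero at $X$.

\begin{theorem}\label{thm:sections}
Let $\rho$ be a stationary density of $T$. Then $\rho^*$ exists everywhere, and its variation along straight lines is uniformly bounded. On every affine subspace $E$ of dimension $k\ge1$, the section $\rho^*|_E$ has the following properties.

\noindent(a) Its graph over any cube of $E$ has box and Hausdorff dimension $k$.

\noindent(b) It satisfies $h\ge\gamma$ almost everywhere on $E$, and $\dim_H\{h\le\alpha\}\le k-1+\alpha/\gamma$ for all $\alpha\ge0$.
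\end{theorem}

\noindent{\em Proof:}
Let $\Theta_u(X)\in[0,1]$ be the fraction of a small ball around $X$ that is occupied by $D_u$. By~(\ref{eq:series}) and dominated convergence, $\rho^*=\sum c_u\Theta_u$ everywhere.

Let $K_u=E\cap\overline{D_u}$, and take interiors and boundaries in $E$. On $E\setminus K_u$ the function $\Theta_u$ vanishes. It is constant on the interior of $K_u$, because the defining inequalities that are active there are exactly those that are equalities on all of $E$. If $E$ is a line, $K_u$ is a segment, a point or empty. So the variation of $\rho^*|_E$ is at most $4\sum c_u$.

(a) Divide the cube into subcubes of side $\eta\le1$. The boundary of the convex set $K_u\subset\Omega$ meets at most $C\eta^{1-k}$ of them, uniformly in $u$. So the oscillations of $\rho^*$ on the subcubes add up to at most $C\eta^{1-k}\sum c_u$, and the graph is covered by $O(\eta^{-k})$ boxes of side $\eta$. The lower bound follows by projection to $E$.

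(b) Fix $p\in(1/\gamma,1)$. The boundary $\partial K_u$ lies in at most $C|u|$ hyperplanes of $E$. Let $\nu_u$ be the $(k-1)$-dimensional Hausdorff measure on their union. Then $\nu=\sum c_u^p\nu_u$ is locally finite by Theorem~\ref{thm:series}. If $\partial K_u$ meets $B(X,r)$, then $\nu_u(B(X,2r))\ge cr^{k-1}$. Summing over these $u$, we bound the oscillation of $\rho^*$ on $E\cap B(X,r)$ by
\[
\sum c_u\le\Big(\sum c_u^p\Big)^{1/p}\le\big(Cr^{1-k}\nu(B(X,2r))\big)^{1/p}.
\]
For $0<s\le1$, the set where $\limsup_{r\to0}\nu(B(X,r))/r^{k-1+s}=\infty$ has zero $(k-1+s)$-dimensional Hausdorff measure~\cite[Prop.~4.9]{Falconer}. Outside this set $h\ge s/p$. Letting $p$ decrease to $1/\gamma$ gives both statements. \qed

\section{Stationary density of two coupled tent maps}\label{sec:3}

We return to~(\ref{eq:S}). Put $\rho^D(x)=\rho^*(x,x)$ for $x\in[0,1]$, let $h$ be the H\"older exponent of $\rho^D$, and set
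\[
d^*=\frac d{2-d}=\frac{\ln J}{\ln(2/\kappa)} .
\]

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1/4$. The stationary density $\rho$ of $S$ is unique and bounded. As a function of two variables, $\rho^*$ is continuous at all but countably many points of the diagonal.

\noindent(a) The section $\rho^D$ has bounded variation, and
\[
\dim_B{\rm graph}\,\rho^D=\dim_H{\rm graph}\,\rho^D=1 .
\]
(b) We have $h\ge d$ almost everywhere, and $\dim_H\{h\le\alpha\}\le\alpha/d$ for all $\alpha\ge0$.

\noindent(c) If $\epsilon$ is transcendental, the jumps of $\rho^D$ are dense in $[0,1]$. In this case $h\le d^*$ almost everywhere, and $\dim_H\{h\le\alpha\}\ge\alpha/d^*$ for $0<\alpha\le d^*$.
\end{theorem}

By the continuity statement, averages of $\rho$ over the shrinking cells of a histogram converge to the same section outside a countable set. We claim no novelty for uniqueness, for which see Zhang and Wang~\cite{ZW} and the earlier geometric arguments of~\cite{LLWY}. We prove it because we need the accompanying lower bound.

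\begin{lemma}\label{lem:pos}
The stationary density is unique, and it is bounded below by a positive constant near $(1/2,1/2)$.
\end{lemma}

\noindent{\em Proof:}
Let $\rho$ be stationary. Call an open set good if $\rho$ is essentially bounded below on it by a positive constant. By~(\ref{eq:series}) there is a nonempty good convex set. Since $\rho\circ S\ge\rho/J$, each branch of $S$ maps good subsets of its domain to good sets.

A convex set that meets neither diagonal of the square meets at most two branch domains. One of its branch images therefore has area larger by a factor of at least $J/2>1$. This cannot continue forever, so some good set meets a diagonal.

The map $S$ sends both diagonals into $x=y$, and it is locally invertible at their interior points other than the centre. So the set of $x$ for which $(x,x)$ has a good neighbourhood is open and nonempty. With each $x\ne1/2$ it contains $f_t(x)$. It contains an open dyadic interval, and hence all of $(0,1)$.

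If $\rho_1\ne\rho_2$ were stationary, then $(\rho_1-\rho_2)^+$ and $(\rho_1-\rho_2)^-$ would be positive multiples of stationary densities~\cite{LM}. They cannot both be positive near the centre. \qed

\medskip\noindent{\em Proof of Theorem~\ref{thm:main}, except (c):}
Here $\sigma=\kappa$ and $J_+=2\kappa$, so $\gamma=d$. Boundedness, (a) and (b) follow from Theorems~\ref{thm:series} and~\ref{thm:sections}. In the coordinates $a=x+y-1$, $b=x-y$, the square is $|a|+|b|\le1$ and
\begin{equation}\label{eq:ab}
S(a,b)=\big(1-2\max(|a|,|b|),\ -\kappa\,{\rm sgn}(ab)\min(|a|,|b|)\big).
\end{equation}
Call a line oblique if it is parallel to neither of these coordinate axes. The sides of the four branch domains are oblique. Each branch preserves or exchanges the two axis directions, so the sides of all $D_u$ are oblique. Thus $\rho^*$ is continuous off countably many oblique lines, each of which meets the line $b=0$ once. \qed

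\medskip
For (c) we must find many jumps and show that no other terms cancel them. We keep the coordinates $(a,b)$ and put
\[
R(a,b)=\rho^*(a,b)+\rho^*(-a,-b)+\rho^*(b,a)+\rho^*(-b,-a),\qquad t=1/\kappa .
\]
By uniqueness, $\rho^*$ is even in $b$. So~(\ref{eq:ab}) turns $P\rho=\rho$ into
\begin{equation}\label{eq:rhoR}
\rho^*(a,b)=J^{-1}\,1_{\{t|b|<(1-a)/2\}}\,R\big((1-a)/2,\,t|b|\big).
\end{equation}
We introduce four maps $\phi_i$, two of each of the types
\[
{\rm A}:\ (a,b)\mapsto\Big(\frac{1\pm a}2,\,tb\Big),\qquad
{\rm B}:\ (a,b)\mapsto\Big(ta,\,\frac{1\pm b}2\Big).
\]
Let $\chi_i$ be the indicator of $\{a>b\}$ for type A and of $\{a<b\}$ for type B. Adding four instances of~(\ref{eq:rhoR}) and using $R(a,b)=R(b,a)$, we get
\begin{equation}\label{eq:R}
R=J^{-1}\sum_{i=1}^4(\chi_iR)\circ\phi_i\qquad\mbox{on }[0,1]^2 .
\end{equation}
Equations~(\ref{eq:rhoR}) and~(\ref{eq:R}) hold almost everywhere, and hence by continuity off countably many oblique lines. We may therefore take one-sided limits in them along horizontal and vertical lines. Write $\Delta(a,b)=R(a,b+)-R(a,b-)$. By~(\ref{eq:rhoR}),
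\begin{equation}\label{eq:jumpD}
|\rho^D(x+)-\rho^D(x-)|=J^{-1}|\Delta(0,1-x)|\qquad(0<x<1).
\end{equation}

Fix $X=(0,1-x)$. For any word $w=w_1\dots w_l$ in the four symbols, put $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_l}$. Call $w$ {\em allowed} if $\chi_{w_j}(\phi_{w_j\dots w_l}X)=1$ for all $j$. Call it {\em critical} if $w_2\dots w_l$ is allowed and $\phi_wX$ lies on the line $a=b$. Let $\Delta_w$ be the jump at $X$ of $(\chi_{w_1}R)\circ\phi_w$ in the variable $b$.

\begin{lemma}\label{lem:sum}
$\Delta(X)=\lim_{l\to\infty}\sum_{w\ {\rm critical},\ |w|\le l}J^{-|w|}\Delta_w$.
\end{lemma}

\noindent{\em Proof:}
Each $\chi_i$ is locally constant off the line $a=b$. Iterating~(\ref{eq:R}), we see that $\Delta(X)$ differs from the $l$th partial sum by at most
\begin{equation}\label{eq:rem}
J^{-l}\sum_{w\ {\rm allowed},\ |w|=l}|\Delta(\phi_wX)| .
\end{equation}
Put $g(s)=|1-2s|$ and let $\Gamma$ be the triangle $a,b\ge0$, $a+b\le1$. Define $G(a,b)=(g(a),\kappa b)$ for $a>b$ and $G(a,b)=(\kappa a,g(b))$ for $a<b$. Since $\kappa<2$, this is a piecewise affine expanding map of $\Gamma$. Its Jacobian is $J$ and its inverse branches are the $\phi_i$.

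Let $w$ contribute to~(\ref{eq:rem}). Then $\phi_wX\in\Gamma$, because $R$ vanishes for $a+b>1$. There are points $X'\in(0,1)^2$ arbitrarily close to $X$ with $\phi_wX'$ in the interior of $\Gamma$. The inequalities that make $w$ allowed are strict, so these $\phi_wX'$ lie in the cylinder $[w]$ of $G$. Hence $\phi_wX\in\overline{[w]}$.

By~(\ref{eq:series}), $|\Delta|\le\sum_jc'_j1_{\partial D'_j}$ for certain polygons $D'_j$, with $\sum c'_j<\infty$. Thus~(\ref{eq:rem}) is at most
\[
\sum_jc'_j\,J^{-l}\,\#\{w:|w|=l,\ \overline{[w]}\cap\partial D'_j\ne\emptyset\}.
\]
Apply Proposition~\ref{prop:count} and~(\ref{eq:total}) to $G$. The factor multiplying $c'_j$ tends to zero for each $j$ and is uniformly bounded. So the sum tends to zero. \qed

\begin{lemma}\label{lem:jump}
Let $\epsilon$ be transcendental, let $1\le m<n$, and let $q=k2^{-n}$ with $k$ odd and positive. Suppose that $x=2^m\kappa^nq<1$ and
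\begin{equation}\label{eq:survive}
g^i(q)>\kappa^iq\qquad(0<i<n).
\end{equation}
Then $|\rho^D(x+)-\rho^D(x-)|=2J^{-n-m-1}R(q,q-)$.
\end{lemma}

\noindent{\em Proof:}
We find all words $w$ for which $\phi_wX$ lies on $a=b$. If $w$ has $n'$ letters of type A and $m'$ of type B, then
\[
\phi_w(a,b)=\big(U(t)\pm2^{-n'}t^{m'}a,\ V(t)\pm2^{-m'}t^{n'}b\big)
\]
with polynomials $U$ and $V$. A letter that is the $i$th of its type, and is preceded by $e$ letters of the other type, contributes $\pm2^{-i}t^e$. It contributes to $U$ if it has type A and to $V$ otherwise. Its position in $w$ is $i+e$, so different letters give different pairs $(i,e)$. A nonempty signed sum of distinct powers of two is not zero. Hence every $e$ that occurs has a nonzero coefficient in $U-V$, and this coefficient is an odd multiple of $2^{-i}$ for the largest corresponding $i$.

The condition on $w$ reads
\begin{equation}\label{eq:hit}
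U(t)-V(t)=\pm\big(2^{-m'}t^{n'}-2^{m-m'}q\,t^{n'-n}\big).
\end{equation}
As $t$ is transcendental, this is an identity of Laurent polynomials. The first letter has $e=0$, so the lowest exponent on the left is zero. Therefore $n'=n$, and the exponents that occur are exactly $0$ and $n$.

Suppose that $w$ begins with exactly $r$ letters of one type. These are the letters with $e=0$. The next letter has $e=r$, so $r=n$. The constant term on the left of~(\ref{eq:hit}) is thus an odd multiple of $2^{-n}$. Comparison with the right side gives $m'=m$. Since $m<n$, the first $n$ letters must have type A, and the remaining $m$ have type B. Then $U$ is a positive constant and $V$ has no constant term, so $U=q$ and $\phi_wX=(q,q)$.

Undoing the letters one at a time, we pass from $(q,q)$ through the points
\[
(g^i(q),\kappa^iq),\quad 1\le i\le n,\qquad\mbox{and then}\qquad(0,1-2^{j-m}x),\quad1\le j\le m .
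\]
This orbit does end at $X$. It fixes the sign of every letter except the $n$th, where $g^{n-1}(q)=1/2=(1\pm0)/2$. So there are exactly two such words, and both are critical by~(\ref{eq:survive}). They define the same map on the line $a=0$. Hence they have the same value of $\Delta_w$, and its modulus is $R(q,q-)$. Lemma~\ref{lem:sum} and~(\ref{eq:jumpD}) complete the proof. \qed

\medskip\noindent{\em Proof of Theorem~\ref{thm:main}(c):}
Let $n$ be large, $m=\lfloor\sqrt n\rfloor$ and $K=2^{n-m}\kappa^{-n}$. The candidates in Lemma~\ref{lem:jump} are the points $x=k/K$ with odd $k<K$. We first show that most of them satisfy~(\ref{eq:survive}).

The number $g^i(q)$ is $2^i$ times the distance from $q$ to the odd multiples of $2^{-i}$. With $l=n-i$ we have $\kappa^iq<2^{-m}\kappa^{-l}$. So if~(\ref{eq:survive}) fails at $i$, then $k$ lies within $2^{l-m}\kappa^{-l}\le2^{l-1}$ of a positive odd multiple of $2^l$. That multiple is smaller than $2K$, which leaves at most $2K2^{-l}$ choices. It is even, so it excludes at most $2\cdot2^{l-m}\kappa^{-l}$ odd integers. Summing over $l\ge1$, we exclude at most $4K2^{-m}/(\kappa-1)$ values of $k$.

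Let $\mathcal J_n$ be the set of remaining points $k/K$, and put $r_n=1/K$. The intervals of radius $r_n$ centred in $\mathcal J_n$ cover $[0,1]$ up to a set of measure at most
\[
r_n+\frac{8\cdot2^{-m}}{\kappa-1},
\]
which tends to zero. So almost every point lies in infinitely many of these intervals. Since $q<\kappa^{-n}$, Lemma~\ref{lem:pos} gives $R(q,q-)\ge c$ for large $n$. By Lemma~\ref{lem:jump}, $\rho^D$ jumps by at least $cJ^{-n-m}$ at each point of $\mathcal J_n$. In particular the jumps are dense.

We pass from jumps to exponents as Jaffard does for classical jump functions~\cite{Jaffard}. For $0<s\le1$, let $F_s$ be the set of $x_0\in[0,1]$ that lie within $r_n^{1/s}$ of $\mathcal J_n$ for infinitely many $n$. For each such $n$ there is an $x'$ with
\[
|x'-x_0|\le2r_n^{1/s},\qquad|\rho^D(x')-\rho^D(x_0)|\ge cJ^{-n-m}.
\]
As $m/n\to0$, we get $h\le s\ln J/\ln(2/\kappa)=sd^*$ on $F_s$. The set $F_1$ has full measure, so $h\le d^*$ almost everywhere.

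Finally we use the mass transference principle of Beresnevich and Velani~\cite{BV} in the following form. If $r_j\to0$ and $\limsup_jB(x_j,r_j)$ has full measure in $[0,1]$, then $\limsup_jB(x_j,r_j^{1/s})$ has Hausdorff dimension at least $s$. It gives $\dim_HF_s\ge s$, and we take $s=\alpha/d^*$. \qed

\section{Concluding Remarks}\label{sec:4}

For every $0<\epsilon<1/4$, the boundedness hypothesis of~\cite{JK} holds and the dimension is $1<d$. The argument given there writes a symmetrized section as a Weierstrass series $\sum_j(1-2\epsilon)^j\psi(2^jz)$, where $\psi$ is built from the unknown density, and infers a lower bound on the dimension from this form. But every bounded function $f$ has such an expansion: for $\psi(z)=f(z)-(1-2\epsilon)f(2z)$ the series telescopes. So the expansion alone implies no roughness.

Similarly, the absence of exponents above $0.5$ reported in~\cite{Jalla} cannot be a property of the exact density. By Theorem~\ref{thm:main}(b), $\rho^D$ has derivative zero outside a set of dimension at most $1/d$. Theorem~\ref{thm:sections} gives the corresponding conclusions away from the synchronization manifold, for networks of any size and topology, and for the skew tent and shift maps of~\cite{Jalla}, whenever the coupled map is expanding.

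Two features of the earlier picture survive for transcendental $\epsilon$. The section is multifractal, since the bounds
\[
\frac{(2-d)\,\alpha}{d}\le\dim_H\{h\le\alpha\}\le\frac{\alpha}{d}\qquad(0<\alpha\le d)
\]
force $h$ to take infinitely many values. Also, the typical exponent does tend to one at the synchronization threshold, as suggested in~\cite{JK}. It lies in $[d,d^*]$, so it approaches one from above.

The two bounds on the spectrum meet as $\epsilon\to1/4$, but we have not determined the spectrum for fixed $\epsilon$. We also do not know whether Theorem~\ref{thm:main}(c) holds for algebraic $\epsilon$, where~(\ref{eq:hit}) may have further solutions.

\end{document}
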